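\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\ {\rm GeV}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{Exponential Suppression of the String Tension in Right-Handed Sneutrino-Modified D-term Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that D-term inflation with a Right-Handed (RH) sneutrino can satisfy present CMB and pulsar timing bounds while keeping its minimal field content, stable cosmic strings and unsuppressed inflaton-sector couplings. Two Planck-suppressed superpotential terms give the 1-loop potential a saddle point. The sneutrino screens the instability of the saddle at horizon exit, so that for trajectories which pass close to it the string tension falls exponentially at fixed spectral index. We compute the curvature perturbation analytically, without assuming slow-roll near the saddle. For $g=0.2$, $\lambda\approx0.1$ and equal coefficients of the two terms, we obtain $n_s=0.967$--$0.974$ with $G\mu=10^{-11}$, and $n_s=0.970$ with $G\mu=10^{-13}$. These tensions are four to six orders of magnitude below those of earlier sneutrino-modified models. The running is $\alpha\approx-0.001$ and the non-Gaussianity is $f_{NL}\approx 1$--$2$. As in curvaton models, the amplitude of the spectrum is set by a small initial displacement from a point of symmetry.
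\end{abstract}

\newpage

\section{Introduction}

D-term hybrid inflation \cite{dti} is attractive in supergravity (SUGRA) because the K\"ahler potential does not give its inflaton a mass of order $H$. Its main difficulty is the network of local cosmic strings which forms when inflation ends. A single parameter, the Fayet-Iliopoulos term $\xi$, controls both the string tension $\mu$ and the curvature perturbation. For unsuppressed gauge and superpotential couplings, $g\sim\lambda\sim0.1$, the observed perturbation requires $G\mu\approx3\times10^{-6}$. The spectral index, $n_s\approx0.983$, is also too large.

Lin and McDonald showed that the F-term of a RH sneutrino lowers both quantities \cite{lm1}. With further SUGRA corrections they brought the string contribution to the cosmic microwave background (CMB) down to about 1\%, or $G\mu\approx2\times10^{-7}$ \cite{lm2}. This was sufficient for WMAP. The CMB limit is now five times smaller \cite{raidal}, and for Nambu-Goto strings the pulsar timing limit is more than a thousand times smaller \cite{pta}.

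Later models with stable strings have not closed this gap with unsuppressed couplings and the observed tilt. Quartic corrections to the potential met the CMB bound of the time for $g\lesssim0.05$ \cite{super}. Kadota, Kobayashi and Sumita obtained $n_s\approx0.97$ and $G\mu\approx2\times10^{-7}$ with a modulus inflaton and $g\sim1$ \cite{kks}. Their model needs $\lambda\sim\xi^{1/2}/M$, where $M=M_{Pl}/\sqrt{8\pi}$, so a lower tension means a still smaller $\lambda$. The low-scale model of \cite{evans} uses a very small $g$. Lin found that $G\mu=10^{-11}$ in the minimal model requires $\lambda\approx2\times10^{-11}$ and $g<2\times10^{-7}$, with $n_s=1$. On a brane he could restore $g=\lambda=0.1$, but with $n_s=0.98$ \cite{brane}. A curvaton removes the link between $\xi$ and the perturbation \cite{endo}, but the sneutrino curvaton of \cite{lc} gives $n_s\approx1$. One can also dispense with the strings, by adding charged fields or by breaking the $U(1)$ before inflation ends \cite{nostrings}. Here we keep them.

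Can the fields of \cite{lm2} give the observed spectrum with $G\mu<10^{-10}$? We will show that they can, once the mass of the charged fields includes terms quadratic in the singlet and in the sneutrino. Inflation then has two stages. Cosmological scales leave the horizon while the sneutrino rolls towards a saddle point of the 1-loop potential, and the singlet is light at this time. When the sneutrino arrives, the singlet acquires a tachyonic mass of order $H$ and rolls off the saddle to end inflation. Two-field effects, which weakened the suppression of $\mu$ in \cite{lm2}, now produce it.

Several ingredients are known. The coupling of the sneutrino to the charged fields is due to Kadota and Yokoyama \cite{ky}. The second stage is fast-roll inflation \cite{fast}, and such a stage was used in \cite{lp} to lower $n_s$ by shortening the first. Non-Gaussianity from ridges and hilltops was studied in \cite{ridge}. The closest mechanism is the inflating curvaton \cite{infcurv}, in which the field driving a second inflation generates the perturbation. There the curvaton mass is constant, and the tilt comes from a separate large-field inflation at a much higher scale. In our model one D-term drives both stages, and one logarithm supplies the instability, its screening and the tilt.

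In Section 2 we define the model and update the observational bounds. In Section 3 we solve the two-field dynamics and derive the tension, spectral index, running and non-Gaussianity. Section 4 deals with additional SUGRA corrections and with the initial conditions. Section 5 contains our conclusions.

\section{RH Sneutrino-Modified D-term Inflation with a Saddle Point}

The fields are those of \cite{lm1,lm2}: a singlet $S$, a RH neutrino superfield $\Phi$ and a pair $\Phi_\pm$, which alone are charged under $U(1)_{FI}$. The superpotential is
\begin{equation}\label{W}
W=\cM\,\Phi_+\Phi_-+\lambda_\nu\Phi H_uL+\frac{m_\Phi}{2}\Phi^2~,\qquad
\cM=m_0+\frac{\lambda_\Phi\Phi^2-\lambda_SS^2}{M}~.
\end{equation}
This is the most general $\cM(S,\Phi)$ to order $1/M$ which respects R-parity and a $Z_2$ symmetry $S\to-S$. We choose the phases of the fields so that $m_0$, $\lambda_\Phi$ and $\lambda_S$ are positive. An R-symmetry under which $S$ and $\Phi$ are neutral forbids terms built from these two fields alone, and is softly broken by $m_\Phi$. As in \cite{lm2}, $\xi$ and the gauge kinetic function are taken to be constant. Until Section 4 we use canonical kinetic terms and assume $|\Phi|^2\ll M^2$ and $m_\Phi\ll H$.

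The D-term potential is $\frac12g^2(|\Phi_+|^2-|\Phi_-|^2+\xi)^2$. The supersymmetric vacuum has $\Phi=\Phi_+=0$, $|\Phi_-|^2=\xi$ and $S=\pm v$, where $v^2=m_0M/\lambda_S$. Writing $S=v-\hat S$ gives
\begin{equation}\label{shift}
\cM=\lambda\hat S+\frac{\lambda_\Phi\Phi^2-\lambda_S\hat S^2}{M}~,\qquad\lambda=\frac{2\lambda_Sv}{M}~.
\end{equation}
Thus Eq.~(\ref{W}) is the superpotential of \cite{lm2} plus two Planck-suppressed terms. R-parity is unbroken. The strings are the usual stable D-term strings, with $\mu=2\pi\xi$ and $G\mu=\xi/4M^2$.

For $|\cM|^2>g^2\xi$ the charged fields vanish. Their scalars have masses squared $|\cM|^2\pm g^2\xi$ and their fermions have mass $|\cM|$. For $|\cM|^2\gg g^2\xi$ the 1-loop potential therefore takes the standard form \cite{dti},
\begin{equation}\label{V}
V=V_o\left[1+\beta\ln\frac{|\cM|^2}{\Lambda^2}\right]~,\qquad V_o=\frac{g^2\xi^2}{2}~,\qquad\beta=\frac{g^2}{8\pi^2}~.
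\end{equation}
We define
\begin{equation}\label{defs}
p=\frac{\lambda_S}{\lambda_\Phi}~,\quad x=\frac{\Phi}{\sqrt p\,v}~,\quad y=\frac Sv~,\quad
\eta_S=\frac{2\beta M^2}{v^2}=\left(\frac{g\lambda_S}{\pi\lambda}\right)^2~,\quad\eta_\Phi=\frac{\eta_S}{p}~,
\end{equation}
so that $\cM=m_0f$ with $f=1+x^2-y^2$. Couplings $g\approx0.2$--$0.3$, $\lambda\approx0.1$ and $\lambda_S\sim\lambda_\Phi\sim1$ give $\eta_S\sim\eta_\Phi\sim1$, and this is the regime we study.

Inflation ends at $|f|=f_c=g\xi^{1/2}/m_0$. In our examples $f_c\lesssim2\times10^{-3}$, and $V$ changes by less than 2\% between horizon exit and this point. We therefore set $H^2=V_o/3M^2$. With a prime denoting $d/dn$, where $n=Ht$, the field equations are
\begin{equation}\label{eom}
x''+3x'=-3\eta_\Phi\frac{\bar x}{\bar f}~,\qquad y''+3y'=3\eta_S\frac{\bar y}{\bar f}~.
\end{equation}
The origin is a saddle point. A real displacement $y$ from it grows as $e^{\omega n}$, where
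\begin{equation}\label{omega}
\omega(\omega+3)=3\eta_S~,\qquad\omega>0~.
\end{equation}
For $x\gg1$ the tachyonic mass squared of $y$ is smaller by a factor $1+x^2$. This is the screening on which the model relies.

\subsection{Updated bounds}

We will compare with the following results.
\begin{itemize}
\item Planck, ACT, SPT and BICEP/Keck data give $n_s=0.9682\pm0.0032$. Adding DESI data gives $n_s=0.9728\pm0.0029$ \cite{balk}. We use $P_\zeta=2.1\times10^{-9}$ at $k=0.05\,{\rm Mpc}^{-1}$.
\item The running is $\alpha=0.0062\pm0.0052$ \cite{act} and the local non-Gaussianity is $f_{NL}=-0.9\pm5.1$ \cite{png}.
\item The CMB requires $G\mu<3.66\times10^{-8}$ \cite{raidal}. For Nambu-Goto strings, NANOGrav finds $\log_{10}G\mu<-9.88$, and EPTA finds $-9.77$ or $-10.44$ depending on the loop model \cite{pta}.
\end{itemize}

These exclude the earlier sneutrino-modified models. The constant-$\Phi$ solution of \cite{lm1,lm2} depends on one parameter $\gamma$, with
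\begin{equation}
G\mu=\frac14\left[\frac{3P_\zeta}{N}\,\frac{\gamma e^{-2\gamma}}{1-e^{-\gamma}}\right]^{1/2},\qquad
n_s=1-\frac\gamma N\left[1+\frac1{1-e^{-\gamma}}\right].
\end{equation}
For $N=60$ e-foldings, the 2-$\sigma$ limit $n_s>0.9618$ implies $\gamma<0.83$ and $G\mu>1.3\times10^{-6}$. The value $2\times10^{-7}$ reached with SUGRA corrections is also too large.

The obstacle is that the same tachyonic mass sets the tension and the tilt. A hilltop with a constant growth rate $\omega$ suppresses $\mu$ by roughly $e^{-\omega N}$, but gives $n_s=1-2\omega$. The data then allow only $\omega N\lesssim1$. We need a growth rate which is small at horizon exit and large later.

\section{Two-field Inflation Effects}

Let the scale of interest leave the horizon at $n=0$, and let a star denote values at that time. We consider real fields on the slow-roll solution, with $x_*\gg1$ and $0<y_*\ll1$. The imaginary parts are treated in Section 4.1. It is convenient to define
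\begin{equation}\label{N12}
N_1=\frac{1+x_*^2}{2\eta_\Phi}~,\qquad N_2=\frac1\omega\ln\frac1{y_*}~,\qquad\ell=\ln(1+x_*^2)~.
\end{equation}
We first show that the remaining number of e-foldings is $N_1+N_2$, up to a small term which is independent of $y_*$. We then apply the $\delta N$ method.

\subsection{The number of e-foldings}

While $y^2\ll1$, Eq.~(\ref{eom}) is linear in $y$. In terms of $Q=1/(1+x^2)$, $h=1-Q$ and the growth rate $q=y'/y$, it becomes
\begin{align}
x''+3x'&=-3\eta_\Phi\,xQ~,\label{xeq}\\
q'&=3\eta_SQ-q(q+3)=(\omega-q)(3+\omega+q)-\omega(3+\omega)h~.\label{qeq}
\end{align}
At horizon exit, up to relative corrections of order $1/N_1$,
\begin{equation}\label{sr}
x_*x_*'=-\eta_\Phi~,\qquad q_*=\eta_SQ_*=\frac p{2N_1}~.
\end{equation}
We make no slow-roll approximation at later times.

The energy $E=\frac12x'^2+\frac32\eta_\Phi\ln(1+x^2)$ obeys $E'=-3x'^2$, so $x$ relaxes to zero. The final approach is exponential, with envelope $e^{-3n/2}$ if $\eta_\Phi>3/4$. Since $q'>0$ at $q=0$ and $q'\le0$ at $q=\omega$, we have $0<q\le\omega$. The second form of Eq.~(\ref{qeq}) then shows that $\omega-q$ also decays exponentially. Hence, once $x^2\ll1$,
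\begin{equation}\label{Delta}
y=y_*e^{\omega(n-\Delta)}~,\qquad\Delta=\int_0^\infty\left(1-\frac q\omega\right)dn~.
\end{equation}
The delay $\Delta$ depends on $x_*$ but not on $y_*$.

After this we may set $x=0$, and $y$ follows the solution of $y''+3y'=3\eta_Sy/(1-y^2)$ which emerges from the saddle. This solution is unique up to a shift of $n$. On it
\begin{equation}\label{qlate}
\omega\le q\le\frac{\omega}{1-y^2}~.
\end{equation}
Indeed, these inequalities hold at small $y$, where $q=\omega+\omega(\omega+3)y^2/(4\omega+3)+\dots$. They are preserved because $q'>0$ on the lower boundary, while $q'<0$ on the rising upper boundary. Integrating $dn=dy/qy$, the time from a small value $y_m$ to $y=1$ is $\omega^{-1}\ln(1/y_m)-C$, where $C$ is a constant with $0\le C\le1/2\omega$. Using the exact 1-loop potential and ending at $f=f_c$ only shifts this constant negligibly.

The two descriptions overlap widely. In our examples $y$ reaches $y_m=10^{-2}$ about five or more e-foldings after $x$ has fallen to order one. The neglected terms at that point are $y_m^2=10^{-4}$ and $x^2\sim e^{-15}$ or less. Matching gives
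\begin{equation}\label{N}
N=\frac1\omega\ln\frac1{y_*}+\Delta(x_*)-C\equiv N_1+N_2+\delta~.
\end{equation}

It remains to bound $\delta$. In what follows the integrals are over $0<n<\infty$ along the solution of Eqs.~(\ref{xeq}) and (\ref{qeq}), and we drop boundary terms of order $1/N_1$. Multiplying Eq.~(\ref{xeq}) in turn by $x'$, $x$ and $xQ$, and integrating by parts, gives
\begin{align}
\int x'^2\,dn&=\frac{\eta_\Phi\ell}{2}~,\\
\int h\,dn&=N_1-\frac1{2\eta_\Phi}-\frac13+\frac\ell6~,\label{inth}\\
3\eta_\Phi\int Qh\,dn&=\frac{3\ell}2+\int\frac{d(xQ)}{dx}\,x'^2\,dn\;\le\;\frac{(3+\eta_\Phi)\ell}{2}~,\label{intQh}
\end{align}
where the last step uses $d(xQ)/dx=(1-x^2)Q^2\le1$. Integrating Eq.~(\ref{qeq}) gives
\begin{equation}\label{DJ}
\Delta=\int h\,dn+\frac1{3+\omega}-\frac J{\omega(3+\omega)}~,\qquad J=\int q(\omega-q)\,dn\ge0~.
\end{equation}
Multiplying Eq.~(\ref{qeq}) by $q$ before integrating, and using $3+\omega+q>3+\omega$, gives
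\begin{equation}\label{J}
J\le\omega\int qh\,dn+\frac{\omega^2}{2(3+\omega)}~.
\end{equation}

To bound the last integral we show that $q\le\eta_SQ$ throughout, provided that
\begin{equation}\label{cond}
\eta_\Phi\le12\ln(1+\omega/3)~.
\end{equation}
This condition holds in all our examples. The inequality is true initially, since $q=\eta_SQ-(q'+q^2)/3$ and $q'>0$ in slow-roll. Until the first zero of $x$, Eq.~(\ref{xeq}) implies $x'<0$, so $Q$ increases. Since $q'=-q^2<0$ wherever $q=\eta_SQ$, the inequality cannot fail during this period. Next, $|xQ|\le1/2$ implies $|x'|\le\eta_\Phi/2$. If $x$ has a zero, then from that time on $E\le\eta_\Phi^2/8$, and so $\ln(1+x^2)\le\eta_\Phi/12$. Eq.~(\ref{cond}) then gives $\eta_SQ\ge3\eta_S/(3+\omega)=\omega\ge q$, as required.

We may therefore use Eq.~(\ref{intQh}) in Eq.~(\ref{J}). Together with Eqs.~(\ref{inth}) and (\ref{DJ}) and the bound on $C$, this gives $\delta_-\le\delta\le\delta_+$, where
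\begin{align}
\delta_+&=\frac\ell6-\frac13-\frac1{2\eta_\Phi}+\frac1{3+\omega}~,\nonumber\\
\delta_-&=\delta_+-\frac{p(3+\eta_\Phi)\ell}{6(3+\omega)}-\frac{\omega}{2(3+\omega)^2}-\frac1{2\omega}~.\label{dpm}
\end{align}
For the examples below, $-1.1<\delta<0.7$.

\subsection{The curvature perturbation and the string tension}

Every patch of the Universe leaves the saddle along the same trajectory. The final perturbation is therefore adiabatic and is given by $\zeta=\delta N$ \cite{deltan}, with $N$ from Eq.~(\ref{N}). The canonical fields $s=\sqrt2\,{\rm Re}\,S$ and $\phi=\sqrt2\,{\rm Re}\,\Phi$ are both light at horizon exit, and each has spectrum $(H/2\pi)^2$. Thus
\begin{equation}\label{zeta}
\zeta=-\frac1\omega\ln\left(1+\frac{\delta s_*}{s_*}\right)+\frac{d\Delta}{d\phi_*}\,\delta\phi_*~.
\end{equation}
Moving the lower limit in Eq.~(\ref{Delta}) shows that $d\Delta/d\phi_*=-(1-q_*/\omega)/\phi_*'$. Since $\phi_*'^2=2\beta M^2/N_1$, the sneutrino contributes $N_1\xi^2/6M^4$ to $P_\zeta$, in agreement with the single-field result of \cite{ky}. This is below $10^{-17}$ for $G\mu\le10^{-10}$, and we neglect it. Using $H^2=g^2\xi^2/6M^2$ and $s_*^2=g^2M^2y_*^2/2\pi^2\eta_S$, we obtain
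\begin{equation}\label{P}
P_\zeta=\left(\frac H{2\pi\omega s_*}\right)^2=\frac{4(\omega+3)}{9\omega}\left(\frac{G\mu}{y_*}\right)^2~.
\end{equation}

The scale dependence comes only from $y_*$, so $n_s-1=-2q_*$. Eq.~(\ref{sr}) gives $dN_1/d\ln k=-1$, and hence
\begin{equation}\label{ns}
n_s=1-\frac p{N_1}~,\qquad\alpha=\frac{dn_s}{d\ln k}=-\frac{(1-n_s)^2}{p}~,
\end{equation}
with relative corrections of order $1/N_1$. The field $s$ is linear at horizon exit, so $\delta s_*$ is Gaussian to high accuracy. Writing $\zeta=\zeta_g+\frac35f_{NL}\zeta_g^2+\frac9{25}g_{NL}\zeta_g^3$ and expanding the logarithm in Eq.~(\ref{zeta}), we find
\begin{equation}\label{fnl}
f_{NL}=\frac{5\omega}6~,\qquad g_{NL}=\frac43f_{NL}^2~.
\end{equation}

Eliminating $y_*$ and $N_1$ from Eqs.~(\ref{N}), (\ref{P}) and (\ref{ns}) gives our main result,
\begin{equation}\label{main}
G\mu=\frac32\left(\frac{\omega P_\zeta}{\omega+3}\right)^{1/2}\exp\left[-\omega\left(N-\frac p{1-n_s}-\delta\right)\right]~.
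\end{equation}
Here $p/(1-n_s)$ stands for $N_1$, to the accuracy of Eq.~(\ref{ns}). The rate $\omega$ in the exponent is of order one and is independent of the tilt. The tension can therefore be lowered by orders of magnitude, at fixed $P_\zeta$ and $n_s$, through an order one change in $g\lambda_S/\lambda$.

\subsection{Comparison with observation}

For $k=0.05\,{\rm Mpc}^{-1}$, the usual matching to the present epoch, with the degrees of freedom of the Minimal Supersymmetric Standard Model, gives
\begin{equation}\label{Nstar}
N=61.0+\frac14\ln\frac{V_o}{M^4}-\frac16\ln\frac H\Gamma~,\qquad\frac{V_o}{M^4}=8g^2(G\mu)^2~,
\end{equation}
where $\Gamma$ is the decay rate which ends a matter-like reheating period. In the vacuum, $\hat S$ and $\Phi_+$ pair up with mass $\lambda\xi^{1/2}$. They can decay to RH (s)neutrinos through the term $(\lambda_\Phi\xi^{1/2}/M)\Phi_+\Phi^2$. The estimate $\Gamma\sim\lambda_\Phi^2\lambda\xi^{3/2}/8\pi M^2$ puts the last term of Eq.~(\ref{Nstar}) between $-2$ and $-3$, and we adopt $-2.5$.

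In Table 1 we take $g=0.2$ and $\lambda_S=\lambda_\Phi=2$, so that $p=1$. For each $G\mu$ and $\omega$, Eq.~(\ref{P}) fixes $N_2$, Eq.~(\ref{Nstar}) fixes $N$, and $N_1=N-N_2$. The neglect of $\delta$ and the corrections to Eq.~(\ref{ns}) each change $n_s$ by about $0.001$, as does a shift of one e-folding in $N$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$G\mu$ & $\omega$ & $\eta_S$ & $\lambda$ & $N_1$ & $N_2$ & $n_s$ & $\alpha$ & $f_{NL}$\\ \hline
$10^{-11}$ & 1 & $4/3$ & 0.110 & 30.5 & 15.1 & 0.967 & $-0.0011$ & 0.83\\ \hline
$10^{-11}$ & 1.5 & $9/4$ & 0.085 & 35.4 & 10.1 & 0.972 & $-0.0008$ & 1.25\\ \hline
$10^{-11}$ & 2 & $10/3$ & 0.070 & 37.9 & 7.6 & 0.974 & $-0.0007$ & 1.67\\ \hline
$10^{-13}$ & 2 & $10/3$ & 0.070 & 33.3 & 9.9 & 0.970 & $-0.0009$ & 1.67\\ \hline
\end{tabular}
\caption{\footnotesize The analytic results for $g=0.2$ and $\lambda_S=\lambda_\Phi=2$, with $P_\zeta$ normalised to its observed value.}
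\end{center}
\end{table}

Every row satisfies all the string bounds of Section 2.1. In each, $n_s$ is within 1-$\sigma$ of at least one of the two measurements, $\alpha$ is within 1.5-$\sigma$ and $f_{NL}$ is within 1-$\sigma$. The mass parameter is $m_0=(1.5$--$3.7)\times10^{15}\GeV$. The fields are sub-Planckian, with $v<0.03M$ and $|\Phi_*|^2\approx4\beta N_1M^2<0.08M^2$. For $G\mu=10^{-11}$ we have $\xi^{1/2}=1.5\times10^{13}\GeV$ and $H=8\times10^6\GeV$.

The non-Gaussianity cannot be made arbitrarily small when $p\ge1$. In that case $n_s>0.9618$ requires $N_1>26$. For $g=0.2$ the NANOGrav limit gives $N<49.4$, even with instant reheating, so $N_2\lesssim25$. Eq.~(\ref{P}) then requires $\omega\gtrsim0.5$, and so $f_{NL}\gtrsim0.4$. This is well above the value for single-field slow-roll inflation.

\section{Additional SUGRA Corrections}

We now restore $m_\Phi$ and include the non-minimal K\"ahler terms of \cite{lm2}, together with a term $k_\Phi$ which will be useful below:
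\begin{align}
K={}&|S|^2+|\Phi|^2-\frac{k_\Phi}2\left(\Phi^2+\Phi^{\dagger2}\right)+\frac{c|S|^2|\Phi|^2+b|S|^4}{M^2}+\sum_\pm Z_\pm|\Phi_\pm|^2~,\nonumber\\
Z_\pm={}&1+c_\pm|S|^2/M^2~.
\end{align}
In Eq.~(\ref{V}), $|\cM|^2$ is replaced by $|\cM|^2e^{K/M^2}/Z_+Z_-$ \cite{sugra}. Near the saddle this changes $\eta_S$ and $\eta_\Phi$ only by terms of order $\beta$. The $Z_2$ symmetry keeps the equation for small $S$ linear and homogeneous. The logarithmic dependence of $N$ on $S_*$, and with it Eq.~(\ref{fnl}), is therefore unchanged.

The main effect is on the tilt. Let $\sigma={\rm Re}\,\Phi/M$. For $x\gg1$, and to first order in the corrections, the slow-roll equations are
\begin{align}
\sigma'&=-\frac{2\beta}\sigma-\nu\sigma~,\qquad\nu=\beta(1-k_\Phi)+\frac{m_\Phi^2}{3H^2}~,\\
(1+c\sigma^2)\frac{S'}S+c\sigma\sigma'&=\frac{2p\beta}{\sigma^2}-\beta(1-c_+-c_-)~.
\end{align}
The term $c\sigma\sigma'$ comes from the off-diagonal K\"ahler metric. We have dropped the F-term mass for $S$ on which \cite{lm1} is based, since it is smaller than the $m_\Phi^2$ term in $\nu$ by a factor of order $\sigma^2$.

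Let $N_1$ now denote the duration of the first stage in the corrected theory. The first equation gives $\sigma_*^2=4\beta N_1(1+\nu N_1)$. The fluctuation of $S$ is normalised by its kinetic term, so $P_\zeta\propto[(1+c\sigma_*^2)S_*^2]^{-1}$. Differentiating, we find
\begin{equation}\label{nssugra}
n_s=1-\frac p{N_1}+\beta\left[2(1-c_+-c_-)+p(1-k_\Phi+4c)\right]+\frac{p\,m_\Phi^2}{3H^2}~.
\end{equation}
For $g=0.2$ and $p=1$, the term proportional to $\beta$ is $0.0015$ for a minimal K\"ahler potential. It is $-0.0005$ for the values $c=2$, $c_\pm=3$, $k_\Phi=0$ used in \cite{lm2}. Other coefficients of order one shift $n_s$ by several times $10^{-3}$, comparable to the spread in Table 1. No special K\"ahler potential is needed.

The last term of Eq.~(\ref{nssugra}) is below $10^{-3}$ if $m_\Phi\lesssim0.05H$. This means $m_\Phi\lesssim4\times10^5\GeV$ for $G\mu=10^{-11}$, and $m_\Phi\lesssim4\times10^3\GeV$ for $G\mu=10^{-13}$. This generation therefore has a low see-saw scale, with $\lambda_\nu\lesssim3\times10^{-5}$. Similar limits apply to the soft masses of $S$ and $\Phi$, and in practice they determine how far the tension can be lowered.

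\subsection{Initial conditions}

Eq.~(\ref{P}) requires $s_*=3.5\times10^3H/\omega$, which is about $10^{-8}M$ for $G\mu=10^{-11}$. A sensitivity of this order is unavoidable when $\zeta=\delta N$ arises from light canonical fields. The relation $P_\zeta=(H/2\pi)^2|\nabla N|^2$ means that $N$ varies by one e-folding per $3.5\times10^3H$ in field space. Since $s_*\gg H$, quantum diffusion is negligible and the whole observable Universe rolls to $S=+v$, so it contains no $Z_2$ domain walls.

We also need $\Phi$ to be nearly real. Linearising Eq.~(\ref{eom}) in the imaginary parts $x_I$ and $y_I$, for $y\ll1$, gives
\begin{equation}
x_I''+3x_I'=3\eta_\Phi(1-x^2)Q^2x_I~,\qquad y_I''+3y_I'=-3\eta_SQ\,y_I~.
\end{equation}
Thus $y_I$ is stable, while $x_I$ is unstable near the saddle. For $p\ge1$ we have $\eta_\Phi(1-x^2)Q^2\le\eta_SQ$. The rate $x_I'/x_I$ starts below $q$ and obeys Eq.~(\ref{qeq}) with a smaller source, so $|x_I|/y$ never increases. The same comparison holds at $x=0$ for finite $y$. Moreover, during slow-roll $x_I\propto x$ and $y\propto x^{-p}$, so the ratio falls by a factor of order $x_*^{1+p}\gtrsim80$.

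It is therefore sufficient that $|{\rm Im}\,\Phi_*|$ and $|{\rm Im}\,S_*|$ be no larger than about ${\rm Re}\,S_*$. The corrections to Eq.~(\ref{P}) are then of relative order $(x_I/y)^2\sim10^{-4}$ or less. Any remaining sneutrino condensate has $|\Phi|\lesssim10^{-2}v$, and holds less than $10^{-7}$ of the energy density when it starts to oscillate. As in \cite{lm2}, we assume that it decays without affecting $\zeta$.

The two requirements place the fields near the line $S={\rm Im}\,\Phi=0$. This is the fixed set of $S\to-S$ and complex conjugation, and the two requirements can have a common origin. For example, take $k_\Phi=1$ and $c=0$, so that $K\approx|S|^2+2({\rm Im}\,\Phi)^2$. An earlier inflationary stage with F-term potential proportional to $e^{K/M^2}$ gives $S$ and ${\rm Im}\,\Phi$ masses squared $3H^2$ and $6H^2$, and leaves ${\rm Re}\,\Phi$ flat. Both massive fields then decay as $e^{-3n/2}$, and about eleven e-foldings take them from $0.1M$ to $10^{-8}M$. We have not constructed such a stage. In this paper the initial condition is an assumption, and $s_*$ is fitted to $P_\zeta$.

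\section{Conclusions}

We have added to the RH sneutrino-modified D-term inflation model the two Planck-suppressed terms $S^2\Phi_+\Phi_-$ and $\Phi^2\Phi_+\Phi_-$. They create a saddle point whose instability is screened while the sneutrino field is large. The spectral index is set by the screened mass at horizon exit, while the amplification of the perturbation is set by the unscreened mass. As a result the string tension is exponentially suppressed at fixed $n_s$, according to Eq.~(\ref{main}).

With $g=0.2$, $\lambda\approx0.1$ and equal coefficients for the two terms, the observed spectrum is obtained for $G\mu=10^{-11}$ to $10^{-13}$, compared with $G\mu\approx2\times10^{-7}$ in \cite{lm2} and \cite{kks}. We know of no earlier D-term model with this field content which meets the pulsar timing bound with stable strings, unsuppressed $g$ and $\lambda$, and the measured tilt. The model requires a light RH sneutrino and initial fields close to a line of symmetry.

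For $\lambda_S=\lambda_\Phi$ the running is $\alpha=-(1-n_s)^2\approx-0.001$, and the local non-Gaussianity is positive, with $f_{NL}\gtrsim0.4$ and $f_{NL}\approx1$--$2$ in our examples. The tensor amplitude is negligible. A detection of positive running, negative $f_{NL}$ or primordial tensor modes would exclude the model in the regime studied here.

\end{document}
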